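\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\title{Strategy-proof location on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group chooses a point of a complete Riemannian manifold, and each
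member wants it close to a private ideal point. We prove two
theorems about deterministic strategy-proof rules. The first
classifies the unanimous ones on every closed manifold, and more
generally on every manifold that contains no infinite product tube.
Each such rule comes from a decomposition of the manifold as a
Riemannian product, with one dictator for each factor. The second
theorem has no geometric hypothesis. Euclidean space is the only
complete Riemannian manifold on which a strategy-proof rule can
always follow the common report of all but one participant. Two
consequences follow. Pareto efficiency and strategy-proofness force
dictatorship on every complete manifold except the line and the
Euclidean plane. On every complete manifold other than Euclidean
space, the best approximation ratio for total distance with $n$
participants is exactly $n-1$. Rules are not assumed continuous,
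measurable or anonymous. The proofs show that, on a dense open set,
the directions in which a coalition can move the outcome form convex
cones preserved by parallel transport.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Euclidean space a group can locate a facility by taking the median
of its members' reports in each coordinate. Nobody gains by lying, and
a lone dissenter cannot overturn the agreement of the others. The
round sphere allows nothing of the kind. Answering a question of
\citet{cps2015}, \citet{cw2026a} proved that every unanimous
strategy-proof location rule on a sphere is a dictatorship.

The sphere differs from the plane in several ways. It is compact, it
is curved, and it is not contractible. The known proof does not
separate these features, because it uses the fact that spherical
distance preferences are linear in the ambient space. This fails for
distance along an ellipsoid and on most other surfaces. The question
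behind the spherical problem thus remains: which geometries permit a
truthful rule that shares the decision, and what do those rules look
like? We study it on complete Riemannian manifolds of any dimension.

One way to share the decision is evident. If the manifold is a
Riemannian product, each factor can be assigned to a participant who
dictates that coordinate. Our first theorem says that on a closed
manifold there is no other way. The product structure is part of the
conclusion and is recovered from the rule. For example, the
rectangular flat tori are the only closed surfaces with a
non-dictatorial unanimous strategy-proof rule. The classification
extends to every complete manifold that has no open subset isometric
to a product $Y\times(0,\infty)$. This covers all manifolds of finite
volume, and all those of strictly positive or strictly negative
curvature.

Outside that class there are further rules, and some of them live on
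curved spaces. Our second theorem applies to all complete manifolds
and shows that these rules never do what a median does. Unless the
manifold is Euclidean space, every strategy-proof rule sometimes lets
one participant prevail against the common report of all the others.
The obstruction from curvature is local. It is already present on an
arbitrarily small spherical cap.

This settles the efficiency question of \citet{cps2015} on every
complete manifold: the line and the Euclidean plane are the only ones
with an efficient, non-dictatorial strategy-proof rule. It also gives
a dichotomy for welfare. In Euclidean space the coordinatewise median
comes within a factor $1.55$ of the least total distance
\citep{gj2025}. On any other complete manifold the best factor for
$n$ participants is $n-1$, which dictatorship already attains.

The proofs begin with two participants. When one of them reports $x$,
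the other can move the outcome away from $x$ in a cone of directions.
A first-variation argument shows that these cones determine the nearby
menus. On a dense open set the cones of the two participants are dual
to each other. We then compute the outcome twice, once from each
participant's menu. The two answers agree only if the cones are
preserved by parallel transport.

Incentives are thereby tied to holonomy. A parallel cone that is a
subspace splits the manifold as a product. A parallel cone that is not
a subspace has a central direction, whose flow cannot return and so
sweeps out a tube. This gives the classification. For the second
theorem we remove participants from the grand coalition one at a time.
If no individual has power, the shrinking coalition keeps control of
every curved direction and every closed geodesic. When one member is
left, there can be neither.

\subsection{Related literature}\label{sec:literature}

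The spherical model is due to \citet{cps2015,cps2016}, who obtain
dictatorship under strengthened incentive conditions.
\citet{cw2026a} need only individual strategy-proofness and unanimity,
and they extend the result to linear valuations on the boundary of a
strictly convex body. \citet{cw2026b} study lotteries on the sphere.
We keep distance preferences and vary the space instead. The two
settings meet at round spheres, where we obtain a different proof.
Our results do not cover linear valuations on other convex bodies.

Euclidean location has a long history. \citet{moulin1980} and
\citet{bj1983} characterize generalized medians on the line.
\citet{kr1984} and \citet{pss1993} describe anonymous rules in the
plane, and \citet{pss1992} determine when anonymity is compatible with
efficiency. \citet{lin2020} studies two-person rules, and
\citet{jia2026} proves continuity, rigidity and optimality theorems in
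every dimension. These papers take the flat geometry as given.
Theorem~\ref{thm:veto} shows that median-like behavior requires it.

The closest counterpart of our results concerns networks.
\citet{sv2002} show that trees admit median rules, whereas a cycle
forces a dictator on part of the network. Their theorem for the circle
is the one-dimensional case of Theorem~\ref{thm:product}.
\citet{np2007} relate possibility results on finite domains to median
spaces. \citet{ls1999} decompose strategy-proof rules on a given
product of sets under a rich domain of separable preferences. Here no
product is given, and each ideal point carries just one preference.
In the topological approach of \citet{ch1983}, the obstruction to
continuous anonymous aggregation is a failure of contractibility.
The obstruction found here is metric, and it applies to contractible
spaces such as the hyperbolic plane.

Several tools are borrowed. The use of menus, or option sets, is due
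to Laffond and to \citet{bp1990}; see \citet{bll2011} for its history
and its use with Euclidean preferences. Merging participants with a
common report is standard and is also used by \citet{cw2026a}. Our
estimates of the distance to a menu follow the pattern of the
flow-invariance argument of \citet{bony1969}. The commutator identity
in Appendix~\ref{app:parallel} is a familiar one for geodesic flows.
For Riemannian background we refer to \citet{kn1963}.

\section{Model and results}\label{sec:model}

Let $N=\{1,\ldots,n\}$ be a finite nonempty set of participants. The
outcome space $M$ is a smooth connected Riemannian manifold without
boundary, of dimension $d\geq1$, with distance $\rho$. Each participant
has an ideal point in $M$ and prefers outcomes closer to it. Money is
not available.

\begin{definition}\label{def:rules}
A \emph{rule} is any function $f:M^n\to M$. It is
\emph{strategy-proof} if
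\[
 \rho\bigl(p_i,f(p_i,p_{-i})\bigr)\leq
 \rho\bigl(p_i,f(p_i',p_{-i})\bigr)
\]
for all $i$, $p_i$, $p_i'$ and $p_{-i}$. It is \emph{unanimous} if
$f(q,\ldots,q)=q$ for all $q$. For $n\geq3$, it has \emph{no veto
power} if it selects $q$ whenever at least $n-1$ reports equal $q$.
It is a \emph{partitioned dictatorship} if $M$ can be identified
isometrically with a Riemannian product $M_1\times\cdots\times M_n$,
with projections $\pi_i$, so that
\[
 f(p_1,\ldots,p_n)=\bigl(\pi_1(p_1),\ldots,\pi_n(p_n)\bigr).
\]
Factors may be single points. If all but one are, $f$ is a
\emph{dictatorship}.
\end{definition}

A \emph{tube} in $M$ is a nonempty open subset that is isometric, as a
Riemannian manifold, to a product $Y\times(0,\infty)$. The cross-section
$Y$ need not be complete. A tube has infinite volume, and its axis lies
in the kernel of the Ricci tensor. Hence $M$ contains no tube if it is
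compact, if it has finite volume, or if its Ricci tensor is
nondegenerate on a dense set.

\begin{theorem}[Classification]\label{thm:product}
Let $M$ be complete and contain no tube. A rule on $M$ is
strategy-proof and unanimous if and only if it is a partitioned
dictatorship. In particular, if $M$ is not a Riemannian product of two
manifolds of positive dimension, every such rule is a dictatorship.
\end{theorem}

The last statement applies to every metric on a sphere, to projective
and hyperbolic spaces, to Klein bottles, and to flat two-dimensional
tori that are not rectangular. The flat examples show that a local
product structure is not enough.

\begin{theorem}[Euclidean space is the only space without veto
power]\label{thm:veto}
Let $n\geq3$. If $M$ admits a strategy-proof rule with no veto power,
then $M$ is flat. If $M$ is complete, it admits such a rule if and only
if it is isometric to $\R^d$.
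\end{theorem}

A rule is \emph{Pareto efficient} if, at each profile, no point is at
least as close as the outcome to every report and strictly closer to
one. Its \emph{approximation ratio} is the least $\alpha\in[1,\infty]$
such that
\[
 \sum_i\rho\bigl(p_i,f(p)\bigr)\leq\alpha\min_{x\in M}\sum_i\rho(p_i,x)
 \qquad\text{for every profile }p.
\]

\begin{corollary}\label{cor:efficiency}
Let $M$ be complete and $n\geq2$. There is a strategy-proof, Pareto
efficient rule other than a dictatorship if and only if $M$ is
isometric to $\R$, or $M$ is isometric to $\R^2$ and $n\geq3$.
\end{corollary}

\begin{corollary}\label{cor:ratio}
Let $M$ be complete and not isometric to $\R^d$, and let $n\geq3$. The
least approximation ratio of a strategy-proof rule on $M$ is $n-1$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:consequences}. For
comparison, the coordinatewise median on $\R^d$ has ratio at most
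$\sqrt{6\sqrt3-8}<1.55$ for all $n$ and $d$ \citep{gj2025}.

The hypothesis on tubes cannot be removed from
Theorem~\ref{thm:product}, even for curved manifolds. A capped cylinder
is a surface obtained by attaching a disk smoothly to
$S^1\times[-\pi,\infty)$, where $S^1$ has length $2\pi$. By the
Gauss--Bonnet theorem it is not flat, so it is not a product of two
curves.

\begin{proposition}\label{prop:examples}
For $n=2$, there is a unanimous strategy-proof rule that is not a
partitioned dictatorship on every complete product $Y\times\R$ and on
every capped cylinder.
\end{proposition}

\begin{proof}
On $Y\times\R$ let $p=(b,s)$, $q=(b',t)$ and $D=\rho(b,b')$. If
$|s-t|\geq D$, select the higher report. Otherwise select
$(c,(s+t+D)/2)$, where $c$ lies on a minimizing geodesic from $b$ to
$b'$ at distance $(D+t-s)/2$ from $b$. For fixed $q$, every outcome
lies in $\{(c,h):h-t\geq\rho(c,b')\}$. Take a point $(c,h)$ of this set
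and put $a=\rho(c,b')$. If $t-s\geq D$, its squared distance from $p$ is
at least $(D-a)^2+(t-s+a)^2\geq\rho(p,q)^2$. If $|s-t|<D$, then
$\rho(c,b)+h-s\geq D+t-s$, so its distance from $p$ is at least
$(D+t-s)/\sqrt2$. In both cases truth attains the bound, and in the
remaining case it obtains $p$. The other participant is symmetric. The
rule is not a partitioned dictatorship, since each participant obtains
its ideal point when it reports directly above the other.

On the capped cylinder, let $\eta$ be the height on
$S^1\times[0,\infty)$ and zero elsewhere. Distances within
$S^1\times[0,\infty)$ are product distances, because a detour through
the disk is too long. For $t\geq0$, let $\psi_t$ lower each point of
height greater than $t$ vertically to height $t$ and fix all other
points. Both $\eta$ and $\psi_t$ are $1$-Lipschitz. Put
$f(p,q)=\psi_{\eta(q)}(p)$. The first participant obtains a nearest
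point of $\{\eta\leq\eta(q)\}$. The second can obtain the points
$\psi_t(p)$. If $t\geq\eta(q)$, then $\psi_{\eta(q)}$ fixes $q$ and maps
$\psi_t(p)$ to the truthful outcome. If $t<\eta(q)$, the deviation
either has no effect or lowers an outcome that was already no higher
than $q$. Neither deviation helps. The rule is unanimous and is not a
dictatorship.
\end{proof}

\section{Proof}\label{sec:proof}

Sections~\ref{sec:menus} and~\ref{sec:cones} state the local facts,
which are proved in Appendices~\ref{app:menus}--\ref{app:parallel}.
The remaining subsections derive the theorems from them. Completeness
is assumed only where it is mentioned.

We write $u\cdot v$ for the Riemannian inner product and $\log_x$ for
the local inverse of $\exp_x$. The dual of a cone $C$ is
$C^*=\{u:u\cdot c\geq0\text{ for all }c\in C\}$. If $C$ is closed and
convex, $\Pi_C$ denotes the nearest-point projection onto it. Moreau's
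decomposition
\begin{equation}\label{eq:moreau}
 v=\Pi_Cv-\Pi_{C^*}(-v)
\end{equation}
is the only way to write $v=a-b$ with $a\in C$, $b\in C^*$ and
$a\cdot b=0$. We also use the theorem of \citet{derham1952}: a parallel
distribution and its orthogonal complement are locally tangent to the
factors of a Riemannian product, and globally so if the manifold is
complete and simply connected.

\subsection{Menus and cones}\label{sec:menus}

The \emph{menu} of a coalition $S\subset N$ at outside reports $p_{-S}$
is
\[
 O_S(p_{-S})=\{f(p_S,p_{-S}):p_S\in M^S\}.
\]
We write $O_S(q)$ when all outsiders report $q$. The \emph{merged rule}
$f_S(p,q)$ is the outcome when $S$ reports $p$ and $N\setminus S$
reports $q$.

\begin{lemma}\label{lem:menus}
Let $f$ be strategy-proof.
\begin{enumerate}
\item If all members of $S$ report $x$, the outcome is a point of
$O_S(p_{-S})$ nearest to $x$. Hence merging participants preserves
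strategy-proofness, and the menu is closed. It consists of those $x$
that are selected when all members of $S$ report $x$.
\item The outcome does not change when one report moves toward it
along a minimizing geodesic.
\end{enumerate}
\end{lemma}

Now let $g$ be a two-person strategy-proof rule, with range $R$ and
menus $O_1(q)$ and $O_2(p)$. By Lemma~\ref{lem:menus}, $g(x,x)=x$ for
$x\in R$. At such a point define
\begin{gather*}
 C_i(x)=\{u\in T_xM:\exp_x(tu)\in O_i(x)\text{ for all small }t\geq0\},\\
 K_1(x)=C_2(x)^*,\qquad K_2(x)=C_1(x)^*.
\end{gather*}
Participant $i$ can lead the outcome away from $x$ in the directions
$C_i(x)$. We will see that it can bring the outcome to $x$ in the
directions $K_i(x)$. Let $\widehat C_i$ be the closed convex hull of
$C_i$, so that $\widehat C_1=K_2^*$ and $\widehat C_2=K_1^*$. Every
statement below also holds with the participants exchanged.

For an open ball $B$, let $kB$ be the concentric ball with $k$ times
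the radius. Call $B$ \emph{small} if any two points of $5B$ are joined
by a unique minimizing geodesic, lying in $5B$ and depending smoothly
on its ends, and if for $p,p',x\in5B$,
\begin{equation}\label{eq:small}
 \operatorname{Hess}_x\tfrac12\rho(p,\cdot)^2\succeq\tfrac12 I,\qquad
 \|\log_xp-\log_xp'\|\leq2\rho(p,p').
\end{equation}
Every point has small balls around it, and in $\R^d$ all balls are
small. A point $x\in R\cap B$ is a \emph{center} in $B$ if $R$ contains
the geodesic from $x$ to each point of $R\cap3B$. If $g$ is unanimous,
every point is a center.

\begin{lemma}\label{lem:local}
Let $B$ be a small ball and $q,q'\in B$.
\begin{enumerate}
\item If $z\in O_1(q)\cap3B$ and the geodesic from $q$ to $z$ lies in
$R$, then it lies in $O_1(q)$.
\item A center $x$ belongs to $O_1(q)$ if and only if
$-\log_xq\in K_1(x)$. In that case $\rho(x,O_1(q'))\leq4\rho(q,q')$.
\item If all points of $R\cap B$ are centers, then over $R\cap B$ the
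field $K_1$ has closed graph and $C_1\subset K_1$. In particular,
$u\cdot w\geq0$ for $u\in\widehat C_1(x)$ and $w\in\widehat C_2(x)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:propagation}
Let $\gamma:[a,b]\to R$ be a $C^1$ curve, covered by small balls in
which its points are centers.
\begin{enumerate}
\item There is $\delta>0$ such that, if $\gamma(a)\in O_1(q)$, then
\[
 \rho\bigl(\gamma(t),O_1(q)\bigr)\leq
 \int_a^t\dist\bigl(\gamma'(s),K_1(\gamma(s))\bigr)\,ds
\]
whenever the integral is less than $\delta$.
\item If $\gamma$ is a geodesic and $\gamma'(b)\in K_1(\gamma(b))$,
then $\gamma'\in K_1$ on $(a,b]$ and $\gamma'\in C_1$ on $[a,b)$.
Moreover $\gamma(t)\in O_1(\gamma(s))$ for all $s\leq t$.
\end{enumerate}
\end{lemma}

The geodesic in part (b) need not be minimizing. This is how the global
shape of $M$ enters the argument.

\begin{lemma}\label{lem:order}
Let $M$ be complete, let $g$ be unanimous, and let $x\in O_1(q)$. Every
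minimizing geodesic from $q$ to $x$ lies in $O_1(q)$ and has velocity in
$K_1$. Moreover $O_1(x)\subset O_1(q)$.
\end{lemma}

\subsection{Parallel cones}\label{sec:cones}

Call an interior point $x$ of $R$ \emph{regular} if $u\cdot w\geq0$ for
all $u\in K_1(x)$ and $w\in K_2(x)$. At a regular point,
$K_1\subset K_2^*=\widehat C_1\subset K_1$. We denote this common cone
by $C(x)$. Thus
\[
 \widehat C_1=K_1=C,\qquad\widehat C_2=K_2=C^*.
\]

\begin{proposition}\label{prop:parallel}
The regular points form a dense open subset $G$ of
$\operatorname{int}R$. Parallel transport along curves in $G$ preserves
the cone field $C$. For each $q\in G$, the menu $O_1(q)$ coincides with
$C(q)$ in normal coordinates near $q$, and
\begin{equation}\label{eq:expansion}
 \log_qg(\exp_qv,q)=\Pi_{C(q)}v+O(\|v\|^3).
\end{equation}
\end{proposition}

Openness comes from a gap property, proved in
Appendix~\ref{app:regular}: if $K_1(x)$ and $K_2(x)$ contain vectors at
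an obtuse angle, they contain opposite vectors.
Appendix~\ref{app:parallel} proves the remaining assertions.

Write $\Rm_x(a,b)$ for the curvature endomorphism of $T_xM$ determined
by $a,b\in T_xM$. It is skew-symmetric. For $x\in G$, the rotations that
preserve $C(x)$ form a closed group, which contains the parallel
transports around all short loops at $x$. Its Lie algebra therefore
contains the curvature endomorphisms, and
\begin{equation}\label{eq:curvature}
 e^{\Rm_x(a,b)}C(x)=C(x)\qquad(x\in G).
\end{equation}

These results are local. Within a small ball $B$, the proofs of
Lemmas~\ref{lem:local} and~\ref{lem:propagation} and of
Proposition~\ref{prop:parallel} use only reports in $5B$, at least one
of which lies in $R$. Suppose that near some point $R$ lies in a totally
geodesic submanifold $M'$. We may then restrict reports to $M'$ and
apply the results there, with interiors and dual cones taken in $M'$.

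\subsection{Divided control}\label{sec:binary}

\begin{proposition}\label{prop:binary}
Let $M$ be complete and let $g$ be a unanimous strategy-proof two-person
rule. If $C(x)$ is a linear subspace at every regular point, then $g$ is
a partitioned dictatorship. Otherwise $M$ contains a tube.
\end{proposition}

\begin{proof}
We begin with an observation about any point $x$:
\begin{equation}\label{eq:subspace}
 K_1(x)\cap K_2(x)=\{0\}\quad\Longrightarrow\quad
 x\text{ is regular and }C(x)\text{ is a subspace}.
\end{equation}
The hypothesis says that the convex cone $\widehat C_1+\widehat C_2$ has
zero dual, so it is all of $T_xM$. Given $u\in\widehat C_1$, write
$-u=a+b$ with $a\in\widehat C_1$ and $b\in\widehat C_2$. Then
$\|b\|^2=-b\cdot(u+a)\leq0$, so $-u\in\widehat C_1$. The same holds for
$\widehat C_2$. The two cones are therefore complementary orthogonal
subspaces, and $K_i=\widehat C_i$. This proves \eqref{eq:subspace}.

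\emph{All regular cones are subspaces.} Suppose that some
$K_1(z)\cap K_2(z)$ contains a vector $u\ne0$, which we may take short.
Put $x=\exp_z(-u)$. By Lemma~\ref{lem:local}(b), $z$ lies in both
$O_1(x)$ and $O_2(x)$, and for $y$ near $x$ both $O_1(y)$ and $O_2(y)$
have points near $z$. By Lemma~\ref{lem:local}(a), $C_1(y)$ and $C_2(y)$
then contain vectors with positive inner product. This is impossible at
a regular $y$, and regular points are dense. So \eqref{eq:subspace}
applies everywhere, and $C$ is a parallel distribution on $M$.

The menu $O_1(q)$ contains the leaf of $C$ through $q$ by
Lemma~\ref{lem:propagation}(a), and it lies in that leaf by
Lemma~\ref{lem:order}. Likewise $O_2(p)$ is the leaf of $C^\perp$
through $p$. These two leaves meet at $g(p,q)$. They meet only once: if
$x$ and $x'$ lie on both, then $x\in O_1(x')$ and $x'\in O_2(x)$, so
$x=g(x,x')=x'$.

Let $M_1$ and $M_2$ be the leaves of $C$ and $C^\perp$ through a point
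$o$. By the last paragraph, $g:M_1\times M_2\to M$ is a bijection. By
de Rham's theorem the universal cover is a product, with covering map
$\pi:\widetilde M_1\times\widetilde M_2\to M$. Choose $(o_1,o_2)$ over
$o$. The maps $\pi(\cdot,o_2)$ and $\pi(o_1,\cdot)$ are Riemannian
coverings of $M_1$ and $M_2$. Since leaves meet only once,
\[
 \pi(a,b)=g\bigl(\pi(a,o_2),\pi(o_1,b)\bigr).
\]
The bijection is thus a local isometry, and hence an isometry. In these
product coordinates, $g(p,q)$ takes its first coordinate from $p$ and
its second from $q$.

\emph{Some regular cone is not a subspace.} Let $G_0$ be the component
of $G$ in which this happens. By \eqref{eq:subspace}, the parallel cone
$Z=C\cap C^*$ is nonzero on $G_0$. Put
\[
 X(x)=\int_{\|v\|=1}\Pi_{Z(x)}v\,dv\in Z(x).
\]
Any two vectors of $Z$ have nonnegative inner product, so $X\cdot z>0$
for nonzero $z\in Z$. Thus $X$ is a nonzero parallel vector field on
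$G_0$, and we normalize it to unit length.

We claim that its flow $\Phi_t$ is defined on $G_0$ for all $t\leq0$.
Let $\gamma$ be a geodesic with $\gamma(0)\in G_0$ and $\gamma'(0)=X$.
By Lemma~\ref{lem:propagation}(b),
\begin{equation}\label{eq:chain}
 \gamma(t)\in O_1(\gamma(s))\cap O_2(\gamma(s))\qquad(s\leq t\leq0).
\end{equation}
Suppose that $\gamma$ leaves $G_0$ in negative time, and let $t_0<0$ be
the largest such time. Then $x=\gamma(t_0)$ is not regular. Choose short
vectors $u\in K_1(x)$ and $w\in K_2(x)$ with $u\cdot w<0$, and put
$q=\exp_x(-u)$ and $p=\exp_x(-w)$. Then $x\in O_1(q)\cap O_2(p)$. By
\eqref{eq:chain} and Lemma~\ref{lem:order}, the same holds for
$\gamma(t)$ when $t$ is slightly larger than $t_0$. So
$-\log_{\gamma(t)}q\in K_1$ and $-\log_{\gamma(t)}p\in K_2$. These
vectors have negative inner product, although $\gamma(t)$ is regular.
This proves the claim.

Near a point $y\in G_0$, choose product coordinates
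$Y_0\times(-2\delta,2\delta)$ inside $G_0$ and inside a small ball, with
$X$ the last coordinate field. Let $Y$ be a ball around $y$ in
$Y_0\times\{0\}$ whose radius is small compared with $\delta$. Each
$\Phi_t$ is an injective local isometry that preserves $X$. Hence
$(b,t)\mapsto\Phi_t(b)$ is a local isometry from $Y\times(-\infty,0)$ to
$M$. If it were not injective, we would have $b'=\Phi_s(b)$ for some
$b,b'\in Y$ and $s<0$. The product coordinates force $s\leq-2\delta$.
By \eqref{eq:chain}, the point $z=\Phi_{-\delta}(b)$ would lie in
$O_1(b')$, so $-\log_zb'\in C(z)$. This vector is close to $-\delta X$,
which contradicts $X\in C(z)^*$. The map is therefore injective, and its
image is a tube.
\end{proof}

\subsection{Finite populations}\label{sec:population}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Squared distances add across the factors of a product. A partitioned
dictatorship is therefore strategy-proof, and it is clearly unanimous.

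For the converse we use induction on $n$. The case $n=1$ is unanimity,
and a one-point space needs no argument. Let $n\geq2$. By
Proposition~\ref{prop:binary}, each merged rule $f_{\{i\}}$ is a
partitioned dictatorship. Let $L_i$ be the parallel distribution tangent
to the factor of participant $i$. Then $O_{\{i\}}(q)$ is the leaf of
$L_i$ through $q$, and $O_{N\setminus\{i\}}(q)$ is the leaf of
$L_i^\perp$ through $q$.

The rule $f_{\{n\}}$ gives a decomposition $M=M'\times M_n$. Fix
$r\in M$ and identify $M'$ with the slice $O_{N\setminus\{n\}}(r)$. Let
participant $n$ report $r$, and restrict the other reports to this
slice. We obtain a unanimous strategy-proof rule on $M'$. A tube in $M'$
would give one in $M$, so by induction this rule is a partitioned
dictatorship, with $M'=M_1\times\cdots\times M_{n-1}$.

For $i<n$, the menu $O_{\{i\}}(r)$ lies in the slice. By
Lemma~\ref{lem:menus}(a) it is the same for $f$ as for the restricted
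rule, so it is the copy of $M_i$ through $r$. Hence $L_i$ agrees at $r$
with the distribution tangent to $M_i$. Both are parallel, so they agree
on all of $M=M_1\times\cdots\times M_n$. Finally, at any profile $p$ and
for any $i$, the outcome lies in $O_{N\setminus\{i\}}(p_i)$. This set is
$\{x:\pi_i(x)=\pi_i(p_i)\}$, so $f(p)$ has the required coordinates.
\end{proof}

\subsection{Veto power}\label{sec:veto}

\begin{proof}[Proof of Theorem~\ref{thm:veto}]
On $\R^d$, the coordinatewise median of the first three reports is
strategy-proof and has no veto power. Conversely, let $f$ be such a rule
on $M$. It is unanimous, and $O_{\{i\}}(r)=\{r\}$ for all $i$ and $r$.

Both parts of the proof use the following section of $f$. Given $r\in M$,
a coalition $S$ with at least two members, and $i\in S$, let $g(p,q)$ be
the outcome when $S\setminus\{i\}$ reports $p$, participant $i$ reports
$q$, and everyone else reports $r$. Its range and its menus at $r$ are
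\begin{equation}\label{eq:section}
 R=O_S(r),\qquad O_1(r)=O_{S\setminus\{i\}}(r),\qquad O_2(r)=\{r\}.
\end{equation}

\emph{Curvature.} The points that are regular for every merged rule
$f_S$ form a dense open set $U$. On $U$, let $C_S$ be the parallel cone
of $S$ in $f_S$. We prove by downward induction that, for every nonempty
$S$,
\begin{equation}\label{eq:contains}
 \Rm_x(a,b)c\in C_S(x)\qquad(x\in U,\ a,b,c\in T_xM).
\end{equation}
This holds for $S=N$, since $C_N(x)=T_xM$. Assume it for $S$, fix
$r\in U$, and consider the section \eqref{eq:section}.

The subspace $L=C_S\cap(-C_S)$ is parallel and contains all values of
the curvature tensor. By de Rham's theorem, a neighborhood of $r$ is a
product $\Lambda\times E$ with $\Lambda$ tangent to $L$. The curvature of
$E$ takes values in $L\cap L^\perp$, so $E$ is flat. We identify $E$ with
a neighborhood of the origin in Euclidean space, with
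$r\in\Lambda\times\{0\}$. Then $C_S=L\oplus Q$ for a closed convex cone
$Q$. By Proposition~\ref{prop:parallel}, the range $R=O_S(r)$ coincides
near $r$ with $\Lambda\times Q$. Restrict the reports of $g$ to the
totally geodesic submanifold $M'=\Lambda\times\spn Q$, near $r$. There
$R$ is convex and is the closure of its interior. All its points near
$r$ are centers. The curvature of $M'$, like that of $M$, is the
curvature of $\Lambda$.

By \eqref{eq:section}, $g(r,y)=r$ for every $y$, so $r\in O_1(y)$.
Lemma~\ref{lem:local}(a) gives $\log_yr\in C_1(y)$ for all $y\in R$ near
$r$. If $y$ is regular for $g$, then \eqref{eq:curvature} yields
\begin{equation}\label{eq:rotated}
 e^{\Rm_y(a,b)}\log_yr\in K_1(y)\qquad\text{for all }a,b.
\end{equation}
Regular points are dense and $K_1$ has closed graph, so
\eqref{eq:rotated} holds at all $y\in R$ near $r$.

Let $A=\Rm_r(a,b)$. Its image is an orthogonal sum of planes, on each of
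which $e^{sA}$ rotates at a nonzero rate. Take a unit vector $u$ in one
of these planes, and choose $s$ with $e^{sA}u=-u$. The geodesic
$\gamma(t)=\exp_r(tu)$ lies in $\Lambda\times\{0\}\subset R$ for small
$t\geq0$, and $\log_{\gamma(t)}r=-t\gamma'(t)$. Extend $a$ and $b$
continuously along $\gamma$, and put $A_t=\Rm_{\gamma(t)}(a,b)$. By
\eqref{eq:rotated},
\[
 \dist\bigl(\gamma'(t),K_1(\gamma(t))\bigr)\leq
 \|\gamma'(t)+e^{sA_t}\gamma'(t)\|\longrightarrow0
 \qquad(t\downarrow0).
\]
Lemma~\ref{lem:propagation}(a) now gives $\rho(\gamma(t),O_1(r))=o(t)$.
In normal coordinates near $r$, the menu $O_1(r)$ is the closed cone
$C_{S\setminus\{i\}}(r)$. Hence $u$ belongs to this cone. By convexity
the cone contains the image of $A$. This proves \eqref{eq:contains} for
$S\setminus\{i\}$.

For a singleton $S$ we have $C_S=\{0\}$. Thus the curvature vanishes on
$U$, and $M$ is flat.

\emph{Closed geodesics.} Now let $M$ be complete, so that its universal
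cover is $\R^d$. Suppose there is a nontrivial deck transformation
$x\mapsto Tx+b$. Since $T$ is orthogonal, we can choose $x$ so that
$Tx+b-x$ is fixed by $T$. This vector is nonzero because the
transformation has no fixed point. The line through $x$ in its direction
projects to a smooth closed geodesic $\gamma:\R\to M$. Put
$r=\gamma(0)$. We prove by downward induction that $\gamma$ lies in
$O_S(r)$ for every nonempty $S$. This is clear for $S=N$.

Assume it for $S$. In the merged rule $f_S$, the vector $\gamma'(0)$ lies
in $C_1(r)$ and hence in $K_1(r)$. By Lemma~\ref{lem:propagation}(b) and
periodicity, $\gamma(t)\in O_S(\gamma(s))$ for all $s$ and $t$.
Lemma~\ref{lem:order} then shows that $O_S(\gamma(t))=O_S(r)$ for every
$t$, and that this set contains all minimizing geodesics from
$\gamma(t)$ to its points. Thus every point of $\gamma$ is a center for
the section \eqref{eq:section}. For that section $O_2(r)=\{r\}$, so
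$K_1(r)=T_rM$. Apply Lemma~\ref{lem:propagation}(b) to one period of
$\gamma$, which starts and ends at $r$. It shows that $\gamma$ lies in
$O_1(r)=O_{S\setminus\{i\}}(r)$.

For a singleton $S$ this contradicts $O_S(r)=\{r\}$. There is therefore
no nontrivial deck transformation, and $M$ is isometric to $\R^d$.
\end{proof}

\section{Conclusion}

Dictatorship on the sphere is one instance of a general restriction.
Strategy-proofness makes the local power of a coalition invariant under
parallel transport. On a closed manifold, or any complete manifold
without a tube, the only way to share a truthful unanimous decision is
to hand out the factors of a Riemannian product. Among all complete
manifolds, only Euclidean space allows a truthful rule that gives no
individual a veto, and only there can the total-distance guarantee of a
dictatorship be improved.

We have not classified the rules on manifolds that contain a tube.
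Proposition~\ref{prop:examples} shows that new rules appear there.
Theorem~\ref{thm:veto} and its corollaries limit what they can achieve.

\clearpage
\appendix
\begin{center}
 {\Large\bfseries Appendices}\par\medskip
\end{center}

\section{Geometry and menus}\label{app:menus}

We use one form of the first variation formula repeatedly. Let $O$ be
closed, let $\gamma$ be a $C^1$ curve, and put
$h(t)=\rho(\gamma(t),O)$. This function is locally Lipschitz. Suppose
that $h(t)>0$ and that $\sigma$ is a unit-speed minimizing geodesic from
a nearest point of $O$ to $\gamma(t)$. Then the upper right derivative of
$h$ satisfies
\begin{equation}\label{eq:dini}
 D^+h(t)\leq\gamma'(t)\cdot\sigma'(h(t)).
\end{equation}
We also recall that the gradient of $\frac12\rho(q,\cdot)^2$ at $x$ is
$-\log_xq$.

\begin{proof}[Proof of Lemma~\ref{lem:menus}]
Start with all members of $S$ reporting $x$, and change their reports one
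at a time to arbitrary values. Each change is a deviation by a
participant with ideal point $x$, so the distance from $x$ to the outcome
never decreases. This proves the nearest-point property. If $x$ lies in
the closure of the menu, the nearest point is $x$ itself. The rest of (a)
follows.

For (b), let $x$ be the outcome and let $p_i'\ne p_i$ lie on a minimizing
geodesic from $p_i$ to $x$. The new outcome $x'$ satisfies
\[
 \rho(p_i,x)\leq\rho(p_i,x')\leq\rho(p_i,p_i')+\rho(p_i',x')
 \leq\rho(p_i,p_i')+\rho(p_i',x)=\rho(p_i,x).
\]
So $x'$ and $x$ are equally far from $p_i'$, and the triangle inequality
through $p_i'$ is an equality. A shortest path has no corner, so $x'$
lies on the continuation of the geodesic from $p_i$ to $p_i'$. Hence
$x'=x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For (a), let $\gamma$ run with unit speed from $z$ to $q$, and put
$h(t)=\rho(\gamma(t),O_1(q))$. Suppose that $h(t)>0$, and let
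$y=g(\gamma(t),q)$. The second participant could obtain $\gamma(t)\in R$
by reporting it. Thus $\rho(q,y)\leq\rho(q,\gamma(t))$, and in particular
$y\in5B$. Along the geodesic $\sigma$ from $y$ to $\gamma(t)$, the
function $\rho(q,\cdot)^2$ is convex and ends no lower than it starts.
Its final derivative is therefore nonnegative. Since $\gamma'(t)$ points
toward $q$, this says that $\gamma'(t)\cdot\sigma'(h(t))\leq0$. By
\eqref{eq:dini}, $h$ is nonincreasing wherever it is positive. As
$h(0)=0$, it vanishes identically.

For (b), suppose first that $x\in O_1(q)$. Then $g(x,q)=x$, so $x$ is a
point of $O_2(x)$ nearest to $q$. Differentiating in a direction
$w\in C_2(x)$ gives $-\log_xq\cdot w\geq0$.

Conversely, suppose that $-\log_xq\in K_1(x)$, and let $z=g(x,q')$. Since
$\rho(q',z)\leq\rho(q',x)$, we have $z\in O_2(x)\cap3B$. By (a), the
unit-speed geodesic $\sigma:[0,\ell]\to M$ from $x$ to $z$ lies in
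$O_2(x)$. Assume that $\ell>0$, so that $\sigma'(0)\in C_2(x)$. Put
$F(s)=\frac12\rho(q',\sigma(s))^2$. By \eqref{eq:small},
\[
 F'(0)\geq-\log_xq\cdot\sigma'(0)-2\rho(q,q')\geq-2\rho(q,q'),
 \qquad F''\geq\tfrac12.
\]
Also $F'(\ell)\leq0$, because $z$ is a point of $O_2(x)$ nearest to $q'$.
Hence $\ell\leq4\rho(q,q')$. Since $z\in O_1(q')$, this is the stated
bound. Taking $q'=q$ gives $x\in O_1(q)$.

For (c), let $u_k\in K_1(x_k)$ converge to $u\in T_xM$, with
$x_k,x\in R\cap B$. After a common rescaling, the points
$q_k=\exp_{x_k}(-u_k)$ and $q=\exp_x(-u)$ lie in $B$. By (b),
$\rho(x_k,O_1(q))\leq4\rho(q_k,q)\to0$. Thus $x\in O_1(q)$, and
$u\in K_1(x)$. Finally, let $u\in C_1(x)$. By (b), the velocity of
$t\mapsto\exp_x(tu)$ lies in $K_1$ for small $t>0$. Letting
$t\downarrow0$ gives $u\in K_1(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:propagation}]
By compactness, there is $\delta>0$ such that the $\delta$-neighborhood of
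each point of $\gamma$ lies in one of the covering balls. Put
$h(t)=\rho(\gamma(t),O_1(q))$, and suppose that $0<h(t)<\delta$. The
nearest point $z=g(\gamma(t),q)$ also belongs to $O_2(\gamma(t))$. By
Lemma~\ref{lem:local}(a), the unit vector $w$ pointing from $\gamma(t)$ to
$z$ lies in $C_2(\gamma(t))$. Every $k\in K_1(\gamma(t))$ has
$k\cdot w\geq0$, so \eqref{eq:dini} gives
\[
 D^+h(t)\leq-\gamma'(t)\cdot w\leq\|\gamma'(t)-k\|.
\]
Minimize over $k$ and integrate. As long as the integral is less than
$\delta$, the function $h$ cannot reach $\delta$. This proves (a).

For (b), take $\gamma$ with unit speed and let $s\in[a,b)$ satisfy
$b-s<\delta$. By Lemma~\ref{lem:local}(b), $\gamma(b)\in O_1(\gamma(s))$.
By Lemma~\ref{lem:local}(a), the whole arc $\gamma([s,b])$ lies in this
menu. Hence $\gamma'(s)\in C_1$, and Lemma~\ref{lem:local}(b) gives
$\gamma'\in K_1$ on $(s,b]$. Repeating the argument in backward steps of
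length $\delta/2$ covers $[a,b]$. The last assertion now follows from
(a), since $\gamma(s)\in O_1(\gamma(s))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We have $g(x,q)=x$. By Lemma~\ref{lem:menus}(b), this remains true when
$q$ moves along the given geodesic to a point near $x$.
Lemma~\ref{lem:local}(b) shows that the final velocity lies in $K_1(x)$.
Lemmas~\ref{lem:propagation}(b) and~\ref{lem:local}(c) give the first
assertion. If $y\in O_1(x)$, a minimizing geodesic from $x$ to $y$
therefore has velocity in $K_1$. It starts in $O_1(q)$, and by
Lemma~\ref{lem:propagation}(a) it stays there.
\end{proof}

\section{Regular points}\label{app:regular}

\subsection{The gap property}

\begin{lemma}\label{lem:gap}
If $x\in\operatorname{int}R$ is not regular, there is a unit vector $e$
with $e\in K_1(x)$ and $-e\in K_2(x)$.
\end{lemma}

\begin{proof}
Assume first that $M=\R^d$ and that $g$ is unanimous. Then the cones are
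monotone along menus:
\begin{equation}\label{eq:monotone}
 z\in O_1(y)\quad\Longrightarrow\quad
 K_1(y)\subset K_1(z)\ \text{ and }\ \widehat C_2(z)\subset\widehat C_2(y).
\end{equation}
Indeed, let $v\in K_1(y)$ and $t>0$. Lemma~\ref{lem:local}(b) gives
$y\in O_1(y-tv)$, and Lemma~\ref{lem:order} gives $z\in O_1(y-tv)$. Hence
$z-y+tv\in K_1(z)$. Divide by $t$ and let $t\to\infty$. The second
inclusion follows by duality.

Choose unit vectors $u\in K_1(x)$ and $w\in K_2(x)$ with the least inner
product, say $u\cdot w=-\theta$. Then $0<\theta\leq1$, and we must show
that $\theta=1$. By the choice of $u$, the projection of $-w$ onto
$K_1(x)$ is $\theta u$. So \eqref{eq:moreau} gives
\[
 b:=w+\theta u\in K_1(x)^*=\widehat C_2(x).
\]
Suppose that $\theta<1$, and put $z=x-(1-\theta)u$. Then $x\in O_1(z)$,
and so $u\in C_1(z)$. By \eqref{eq:monotone},
$b\in\widehat C_2(z)\subset K_2(z)$. Therefore $z\in O_2(y)$ for
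\[
 y=z-b=x-u-w.
\]
Applying \eqref{eq:monotone} with the participants exchanged gives
$u\in\widehat C_1(y)$. The expression for $y$ is symmetric in $u$ and
$w$, so the same reasoning gives $w\in\widehat C_2(y)$. By
Lemma~\ref{lem:local}(c), $u\cdot w\geq0$, a contradiction.

The general case follows by rescaling. For $p,q\in T_xM$ and large
integers $k$, put
\[
 g_k(p,q)=k\log_xg\bigl(\exp_x(p/k),\exp_x(q/k)\bigr).
\]
For fixed $p,q$ this sequence is bounded. The reason is that both reports
lie in $R$, so the outcome is no farther from one report than the other
report is. Let $g_\infty$ be the pointwise limit along a free ultrafilter.
The rescaled distances converge to the Euclidean distance uniformly on
bounded sets. Hence $g_\infty$ is a unanimous strategy-proof rule on
$T_xM$. Denote its cones at the origin by $C_i^\infty$ and $K_i^\infty$.

If $c\in C_1(x)$ and $t>0$, then $g_k(tc,0)=tc$ for large $k$. Thus
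$C_1(x)\subset C_1^\infty$, and dually $K_2^\infty\subset K_2(x)$. If
$u\in K_1(x)$, then $g_k(0,-u)=0$ for large $k$, so
$K_1(x)\subset K_1^\infty$. The same holds with the participants
exchanged. Therefore $K_i^\infty=K_i(x)$ for both $i$, and the Euclidean
case applies.
\end{proof}

\subsection{Openness and density}

The fields $K_1$ and $K_2$ have closed graphs over $\operatorname{int}R$.
The existence of a unit vector as in Lemma~\ref{lem:gap} is therefore a
closed condition, and $G$ is open.

For density, trivialize the tangent bundle over a small ball by an
orthonormal frame. For each rational vector $w$, the function
$x\mapsto\dist(w,K_2(x))$ is lower semicontinuous. By Baire's theorem,
these countably many functions have a dense set of common continuity
points. Let $x$ be one of them, and take $u\in K_1(x)$ and $w\in K_2(x)$.
Let $u_k$ be the velocity of $t\mapsto\exp_x(tu)$ at $x_k=\exp_x(-u/k)$.
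By Lemma~\ref{lem:propagation}(b), $u_k\in C_1(x_k)$. By the choice of
$x$, there are $w_k\in K_2(x_k)$ converging to $w$. Then
$u_k\cdot w_k\geq0$, so $u\cdot w\geq0$. Thus $x$ is regular, and $G$ is
dense in $\operatorname{int}R$.

\section{Parallel transport}\label{app:parallel}

We now prove the remaining assertions of Proposition~\ref{prop:parallel}.
Fix a small ball $B$ with $5B\subset G$. All points are taken so close to
its center that the constructions stay in $B$, and all constants are
uniform there.

The map $(x,v)\mapsto\Pi_{C(x)}v$ is continuous over $G$. Indeed, the two
terms of \eqref{eq:moreau} are bounded by $\|v\|$, and $K_1$ and $K_2$
have closed graphs. Any limit of Moreau decompositions is therefore the
Moreau decomposition of the limit.

\subsection{Menus in normal coordinates}

By Lemma~\ref{lem:local}(a), a point $z\in O_1(q)$ near $q$ has
$\log_qz\in C(q)$. For the converse, let $u\in C(q)$ be a unit vector, and
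put $\gamma(t)=\exp_q(tu)$ and $h(t)=\rho(\gamma(t),O_1(q))$. Continuity
of $C$ and Lemma~\ref{lem:propagation}(a) give $h(t)=o(t)$.

Suppose that $h(t)>0$, and let $z=g(\gamma(t),q)$. This point lies in
$O_1(q)\cap O_2(\gamma(t))$ and is regular. By Lemma~\ref{lem:local}(b),
\[
 \log_zq\cdot\log_z\gamma(t)\geq0.
\]
Let $\sigma$ be the unit-speed geodesic from $z$ to $\gamma(t)$, and put
$F(s)=\frac12\rho(q,\sigma(s))^2$. The inequality says that $F'(0)\leq0$.
Both ends of $\sigma$ are within distance $t$ of $q$, and by convexity so
is all of $\sigma$. Hence $F''\leq1+\kappa t^2$ for a constant $\kappa$.
It follows that
\[
 t\,\gamma'(t)\cdot\sigma'(h(t))=F'(h(t))\leq(1+\kappa t^2)h(t).
\]
By \eqref{eq:dini}, the function $t^{-1}e^{-\kappa t^2/2}h(t)$ is
nonincreasing wherever it is positive. It tends to zero as $t\downarrow0$,
so $h=0$. Thus $O_1(q)$ coincides with $C(q)$ in normal coordinates, on a
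ball of locally uniform radius. In the same way $O_2(p)$ coincides with
$C(p)^*$ near $p$.

\subsection{Two computations of the outcome}

Let $p=\exp_qv$ and $z=g(p,q)$. The vector $\xi=\log_qz$ has length at
most $\|v\|$. It is a local minimizer over $C(q)$ of
$\frac12\rho(p,\exp_q\xi)^2$. This function of $(v,\xi)$ is smooth, and it
differs from $\frac12\|v-\xi\|^2$ by terms of order at least four. Its
gradient in $\xi$ at the minimizer is therefore $\xi-v+e$, with
$e=O(\|v\|^3)$. The first-order condition on the convex set $C(q)$ reads
$\xi=\Pi_{C(q)}(v-e)$. Since projections are $1$-Lipschitz, this proves
\eqref{eq:expansion}.

Let $P$ be parallel transport from $q$ to $p$, so that $\log_pq=-Pv$. The
same computation for the second participant gives
\[
 \log_pz=\Pi_{C(p)^*}(-Pv)+O(\|v\|^3).
\]
The standard expansion for a small geodesic triangle is
$P\log_qz=Pv+\log_pz+O(\|v\|^3)$. Combining these estimates with
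\eqref{eq:moreau}, we obtain
\[
 P\,\Pi_{C(q)}v=\Pi_{C(p)}Pv+O(\|v\|^3).
\]
Now let $\gamma$ be a unit-speed geodesic in $G$, and divide this estimate
by $\|v\|$. In a parallel frame, the vector $\Pi_{C(\gamma)}\gamma'$
changes by $O(s^2)$ over an interval of length $s$. Hence
\begin{equation}\label{eq:first-integral}
 \Pi_{C(\gamma)}\gamma'\text{ is parallel along every geodesic }\gamma
 \text{ in }G.
\end{equation}

\subsection{Transport in every direction}

Statement \eqref{eq:first-integral} transports a vector only in its own
direction. A commutator removes this restriction. Let $\mathcal F$ be the
orthonormal frame bundle of $G$, whose elements are linear isometries
$\beta:\R^d\to T_xM$. Let $H_1,\ldots,H_d$ be its standard horizontal
vector fields. For $a\in\R^d$, the flow of $\sum_ka_kH_k$ transports
$\beta$ parallel along the geodesic with initial velocity $\beta a$. On
$\mathcal F\times\R^d$ define
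\[
 \varphi(\beta,v)=\tfrac12\|\Pi_{C(x)}\beta v\|^2,\qquad
 \mathcal X=\sum_kv_kH_k.
\]
The function $\varphi$ and its gradient
$\nabla_v\varphi=\beta^{-1}\Pi_{C(x)}\beta v$ are continuous. By
\eqref{eq:first-integral}, both are constant along the flow of
$\mathcal X$. Thus $\mathcal X\varphi=0$ and
$\mathcal X\partial_{v_l}\varphi=0$ as distributions. Consequently
\[
 H_l\varphi=\partial_{v_l}(\mathcal X\varphi)
            -\mathcal X(\partial_{v_l}\varphi)=0
 \qquad(l=1,\ldots,d).
\]
A continuous function that a smooth nonvanishing vector field annihilates
as a distribution is constant along its flow, as one sees in flow-box
coordinates. Hence $\varphi(\cdot,v)$ is unchanged by parallel transport
along any geodesic in $G$. By approximation with broken geodesics, the
same holds along any piecewise smooth curve in $G$. Finally,
$\beta v\in C(x)$ exactly when $\varphi(\beta,v)=\frac12\|v\|^2$. So $C$
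is parallel, and Proposition~\ref{prop:parallel} is proved.

\section{Consequences}\label{app:consequences}

\subsection{Efficiency}

\begin{proof}[Proof of Corollary~\ref{cor:efficiency}]
On $\R$, selecting the largest report is strategy-proof, efficient and
non-dictatorial. On $\R^2$ the same is true of the coordinatewise median
of three reports, which lies in their convex hull \citep{pss1992}.

Conversely, let $f$ be strategy-proof, efficient and non-dictatorial.
Efficiency implies unanimity. If $d=1$, then $M$ is a line or a circle,
and Theorem~\ref{thm:product} excludes the circle. Assume that $d\geq2$.
We will use the following fact about a closed convex cone $C\subset\R^d$:
\begin{equation}\label{eq:trivial}
 \Pi_Cv\in\R v\text{ for all }v\quad\Longrightarrow\quad
 C=\{0\}\text{ or }C=\R^d.
\end{equation}
Indeed, $\Pi_Cv$ is orthogonal to $v-\Pi_Cv$, so it equals $0$ or $v$. The
unit sphere is connected, so the same alternative holds for all $v$.

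Let $S$ be a nonempty proper coalition. The outcome $f_S(p,q)$ lies on a
minimizing geodesic from $p$ to $q$, since otherwise a point of such a
geodesic would dominate it. By \eqref{eq:expansion} and
\eqref{eq:trivial}, each regular cone of $f_S$ is zero or the whole tangent
space. Proposition~\ref{prop:binary} shows that $f_S$ is a dictatorship.
Call $S$ winning if $f_S(p,q)=p$ for all $p,q$, and losing otherwise. Then
$N$ is winning, and exactly one of any two complementary coalitions is
winning.

If $\{i\}$ were winning, then $O_{N\setminus\{i\}}(p_i)=\{p_i\}$, and $i$
would be a dictator. So a minimal winning coalition splits into two
nonempty losing coalitions. Its complement is also losing, and it is
nonempty because two losing coalitions cannot be complementary. Thus
$n\geq3$. Merging each of these three coalitions gives an efficient
strategy-proof three-person rule $m$ with no veto power. By
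Theorem~\ref{thm:veto}, $M=\R^d$.

It remains to exclude $d\geq3$. The rule $g(p,q)=m(p,q,0)$ is unanimous.
Choose an open ball $B$ of regular points that avoids the origin. On $B$
the cone $C$ is constant. For $y\in B$ we have $0\in O_1(y)\cap O_2(y)$, so
Lemma~\ref{lem:local}(a) gives $-y\in C\cap C^*$. Thus $C$ is neither
$\{0\}$ nor $\R^d$. For any $v$ and small $t>0$, we have
$g(y+tv,y)=y+t\Pi_Cv$. By efficiency this point lies in the convex hull of
$0$, $y$ and $y+tv$. Hence $\Pi_Cv\in\spn(v,y)$ for every $y\in B$. If
$d\geq3$, these subspaces intersect in $\R v$, which contradicts
\eqref{eq:trivial}.
\end{proof}

\subsection{Total distance}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $f$ be strategy-proof. By Theorem~\ref{thm:veto}, there is a profile at
which $n-1$ participants report a point $q$ and the outcome is some
$x\ne q$. If the remaining participant reports $x$, the outcome is still
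$x$. The total distance is then $(n-1)\rho(q,x)$, whereas choosing $q$
would cost $\rho(q,x)$. So the ratio is at least $n-1$. A dictatorship
attains this value, since for every $x$,
\[
 \sum_{j\ne1}\rho(p_j,p_1)\leq(n-1)\rho(p_1,x)+\sum_{j\ne1}\rho(p_j,x)
 \leq(n-1)\sum_j\rho(p_j,x).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barber\`a and Peleg(1990)]{bp1990}
S.~Barber\`a and B.~Peleg.
Strategy-proof voting schemes with continuous preferences.
\emph{Social Choice and Welfare}, 7:31--38, 1990.

\bibitem[Bony(1969)]{bony1969}
J.-M. Bony.
Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de
Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es.
\emph{Annales de l'Institut Fourier}, 19:277--304, 1969.

\bibitem[Border and Jordan(1983)]{bj1983}
K.~C. Border and J.~S. Jordan.
Straightforward elections, unanimity and phantom voters.
\emph{Review of Economic Studies}, 50:153--170, 1983.

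\bibitem[Bordes et~al.(2011)]{bll2011}
G.~Bordes, G.~Laffond, and M.~Le~Breton.
Euclidean preferences, option sets and strategyproofness.
\emph{SERIEs}, 2:469--483, 2011.

\bibitem[Chatterjee et~al.(2015)]{cps2015}
S.~Chatterjee, H.~Peters, and T.~Storcken.
Locating a public good on a sphere.
Research memorandum, Maastricht University, 2015.

\bibitem[Chatterjee et~al.(2016)]{cps2016}
S.~Chatterjee, H.~Peters, and T.~Storcken.
Locating a public good on a sphere.
\emph{Economics Letters}, 139:46--48, 2016.

\bibitem[Chen and Wang(2026a)]{cw2026a}
S.~Chen and P.~Wang.
Strategy-proof choice on strictly convex frontiers.
arXiv:2609.26302, 2026.

\bibitem[Chen and Wang(2026b)]{cw2026b}
S.~Chen and P.~Wang.
Truthful compromise and insurance on a sphere.
arXiv:2611.17701, 2026.

\bibitem[Chichilnisky and Heal(1983)]{ch1983}
G.~Chichilnisky and G.~Heal.
Necessary and sufficient conditions for a resolution of the social choice
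paradox.
\emph{Journal of Economic Theory}, 31:68--87, 1983.

\bibitem[de~Rham(1952)]{derham1952}
G.~de~Rham.
Sur la r\'eductibilit\'e d'un espace de Riemann.
\emph{Commentarii Mathematici Helvetici}, 26:328--344, 1952.

\bibitem[Gravin and Jia(2025)]{gj2025}
N.~Gravin and J.~Jia.
Approximation guarantees of median mechanism in $\R^d$.
In \emph{Proceedings of the 57th ACM Symposium on Theory of Computing}, 2025.

\bibitem[Jia(2026)]{jia2026}
J.~Jia.
Strategyproof aggregation in Euclidean spaces: Rigidity and median optimality.
arXiv:2609.19394, 2026.

\bibitem[Kim and Roush(1984)]{kr1984}
K.~H. Kim and F.~W. Roush.
Nonmanipulability in two dimensions.
\emph{Mathematical Social Sciences}, 8:29--43, 1984.

\bibitem[Kobayashi and Nomizu(1963)]{kn1963}
S.~Kobayashi and K.~Nomizu.
\emph{Foundations of Differential Geometry}, volume~I.
Interscience, 1963.

\bibitem[Le~Breton and Sen(1999)]{ls1999}
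M.~Le~Breton and A.~Sen.
Separable preferences, strategyproofness, and decomposability.
\emph{Econometrica}, 67:605--628, 1999.

\bibitem[Lin(2020)]{lin2020}
J.~Lin.
Nearly complete characterization of 2-agent deterministic strategyproof
mechanisms for single facility location in $L_p$ space.
arXiv:2011.13133, 2020.

\bibitem[Moulin(1980)]{moulin1980}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35:437--455, 1980.

\bibitem[Nehring and Puppe(2007)]{np2007}
K.~Nehring and C.~Puppe.
The structure of strategy-proof social choice. Part~I: General
characterization and possibility results on median spaces.
\emph{Journal of Economic Theory}, 135:269--305, 2007.

\bibitem[Peters et~al.(1992)]{pss1992}
H.~Peters, H.~van~der Stel, and T.~Storcken.
Pareto optimality, anonymity, and strategy-proofness in location problems.
\emph{International Journal of Game Theory}, 21:221--235, 1992.

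\bibitem[Peters et~al.(1993)]{pss1993}
H.~Peters, H.~van~der Stel, and T.~Storcken.
Range convexity, continuity, and strategy-proofness of voting schemes.
\emph{Zeitschrift f\"ur Operations Research}, 38:213--229, 1993.

\bibitem[Schummer and Vohra(2002)]{sv2002}
J.~Schummer and R.~V. Vohra.
Strategy-proof location on a network.
\emph{Journal of Economic Theory}, 104:405--428, 2002.

\end{thebibliography}
\end{document}
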